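\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\sub}{\subseteq}
\newcommand{\ra}{\Rightarrow}
\newcommand{\sm}{\setminus}
\newcommand{\X}{\mathbf X}
\newcommand{\tmax}{t\text{-}\operatorname{Max}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{$w$-divisorial polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the domains $R$ whose polynomial ring, in any nonempty set
of indeterminates, is $w$-divisorial. It follows that a polynomial ring over a
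one-dimensional divisorial domain need not be $w$-divisorial, or even a
$TV$-domain. This settles two questions of Gabelli, Houston and Picozza.
\end{abstract}

\maketitle

\section*{Introduction}

A domain is \emph{divisorial} if all its nonzero ideals are divisorial. Two
kinds of local divisorial domains have been understood since the work of
H.~Bass \cite{Ba}, E.~Matlis \cite{Ma} and W.~Heinzer \cite{H}. The Noetherian
ones are the one-dimensional domains $(R,M)$ such that $(R:M)/R$ is simple, and
the integrally closed ones are the valuation domains with principal maximal
ideal. The general local case was investigated by S.~Bazzoni and L.~Salce
\cite{B,BS}. It can be very different: V.-H.~Tran \cite{T} recently answered a
question of Heinzer by constructing a divisorial domain whose integral closure
is not Pr\"ufer.

S.~El Baghdadi and S.~Gabelli \cite{EG} called a domain \emph{$w$-divisorial}
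when its $w$- and $v$-operations coincide. Their main theorem
\cite[Theorem 1.5]{EG} says that $R$ is $w$-divisorial exactly when it is weakly
Matlis and its localizations at the $t$-maximal ideals are divisorial. To apply
this theorem to a polynomial ring one must decide when a Nagata ring $R_M(X)$ is
divisorial. Gabelli, E.~Houston and G.~Picozza asked whether $R[X]$ is
$w$-divisorial whenever $R$ is, and whether $R(X)$ is divisorial whenever $R$ is
local and divisorial \cite[Questions 3.1 and 3.9]{GHP}. They answered the first
question positively for integrally closed domains and for Mori domains, and the
second in two of the three cases that can occur when the maximal ideal is not
principal.

Here we extend the theorem of El Baghdadi and Gabelli to polynomial rings over an
arbitrary domain, and we replace local divisoriality by explicit conditions.
Writing $R'$ for the integral closure of $R$, we call a local domain $(R,M)$
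\emph{admissible} if:
\begin{itemize}
\item[(A1)] $(R:M)/R$ is simple and $M/M^2$ is finite dimensional over $R/M$;
\item[(A2)] $R'$ is an $h$-local Pr\"ufer domain;
\item[(A3)] $R'\sub\bigcup_{n}(R:M^n)$;
\item[(A4)] $(R/P)'$ is a finite $R/P$-module, for each nonzero prime $P$ such
that $\dim R/P=1$.
\end{itemize}
Our main result, Theorem \ref{main}, is that \emph{for any nonempty set $\X$ of
indeterminates, $R[\X]$ is $w$-divisorial if and only if $R$ is weakly Matlis
and $R_M$ is admissible for each $t$-maximal ideal $M$}. Equivalently, $R$ is
$w$-divisorial and each $R_M$ has Pr\"ufer integral closure and satisfies (A3).

Section 1 collects the facts on local domains that we need. In Section 2 we find
two obstructions to the divisoriality of $R(X)$. In Section 3 we prove that
admissible domains are divisorial and deduce that there is no other obstruction
(Theorem \ref{local}). Section 4 contains the global theorem and the examples.
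Example \ref{hahn} answers both questions of \cite{GHP} in the negative, in
dimension one and with a valuation domain as integral closure.

\smallskip
In what follows $R$ is a domain, different from its quotient field $K$. Local
rings need not be Noetherian, fractional ideals are nonzero, and $\ell$ denotes
length. We put $(J:I)=\{x\in K\,;\,xI\sub J\}$ and $I_v=(R:(R:I))$. The ideal
$I_t$ is the union of the $J_v$ with $J\sub I$ finitely generated, and
$I_w=\bigcap_{M\in\tmax(R)}IR_M$. A \emph{$TV$-domain} is a domain in which
$t=v$ \cite{HZ}. A domain is \emph{$h$-local} (resp., \emph{weakly Matlis}) if
each nonzero element lies in finitely many maximal (resp., $t$-maximal) ideals
and no two of these ideals contain a common nonzero prime.

A module over a local ring $(R,M)$ is \emph{$M$-torsion} if each of its elements
is killed by a power of $M$. Thus (A3) says that $R'/R$ is $M$-torsion. The
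\emph{Nagata ring} $R(\X)=R[\X]_{M[\X]}$ is faithfully flat over $R$, and
$IR(\X)\cap R[\X]=I[\X]$ for each ideal $I$. If $R$ is a local domain and $I$
is a fractional ideal, then
\begin{equation}\label{ext}
(R(\X):IR(\X))=(R:I)R(\X).
\end{equation}
Indeed, an element of the left side is $g/h$, with $h\in R[\X]\sm M[\X]$,
$g\in K[\X]$ and $gI\sub R(\X)\cap K[\X]=R[\X]$. By \eqref{ext}, if $R(\X)$ is
divisorial, so is $R$.

\section{Local divisorial domains}

Our first lemma is the length count familiar from the Noetherian theory
\cite{Ba,Ma}.

\begin{lemma}\label{length}
Let $(R,M)$ be a local domain and $C$ a fractional ideal such that
$\ell((C:M)/C)\le1$. Write $I^*=(C:I)$, and let $I\sub J$ be fractional ideals
with $\ell(J/I)<\infty$. Then:
\begin{itemize}
\item[(1)] $\ell(I^*/J^*)\le\ell(J/I)$;
\item[(2)] If $I^{**}=I$, then $J^{**}=J$.
\end{itemize}
\end{lemma}

\begin{proof}
If $J/I$ is simple, $I^*/J^*$ embeds in
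$\operatorname{Hom}_R(J/I,K/C)\cong(C:M)/C$. This gives (1) by induction. If
$I^{**}=I$, two applications of (1) give $\ell(J^{**}/I)\le\ell(J/I)$, whence
(2).
\end{proof}

If $W$ is a valuation domain with maximal ideal $\fp\ne0$, then
\begin{equation}\label{val}
(\fp:(\fp:J))=J\quad\text{for each fractional ideal $J$ of $W$.}
\end{equation}
In fact, if $y\notin J$, then $y^{-1}\in(\fp:J)$, while $yy^{-1}\notin\fp$.

Part (1) of the next lemma is the condition $AB5^*$, whose role for divisorial
domains is known from \cite{B,BS}. The proof of (3) adapts that of
\cite[Theorem 2.4]{H}.

\begin{lemma}\label{div}
Let $(R,M)$ be a local divisorial domain.
\begin{itemize}
\item[(1)] If $\{I_\lambda\}$ is a downward directed family of fractional ideals
with nonzero intersection, then $\bigcap(I_\lambda+J)=(\bigcap I_\lambda)+J$ for
each fractional ideal $J$.
\item[(2)] $R$ satisfies {\rm(A1)}, and each nonzero submodule of $K/R$ contains
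$(R:M)/R$.
\item[(3)] If $Q$ is a nonzero prime of $R$, each integral overring of $R/Q$ is
local.
\end{itemize}
\end{lemma}

\begin{proof}
(1). The map $I\mapsto(R:I)$ is an order-reversing involution of the set of
fractional ideals. It turns the assertion into the fact that intersection with
$(R:J)$ commutes with directed unions.

(2). By the same duality $(R:M)/R$ is simple. If $u\in K\sm R$, then
$(R:(R+Ru))\sub M$, so $(R:M)\sub R+Ru$. Suppose that $e_1,e_2,\dots$ are
linearly independent in $M/M^2$. Let $U_n$ be spanned by the $e_i$ with $i\ge n$,
and $U$ by all the $e_i-e_j$. Then $U_n+U=U_1\ne U$ for all $n$, and
$\bigcap U_n=0$. This contradicts (1).

(3). It is enough to consider an overring $B$ which is a finite $R/Q$-module. As
$B$ is isomorphic to an ideal of $R/Q$ and $Q\neq0$, the identity in (1) holds
for all downward directed families of ideals of $B$. Let $N$ be a maximal ideal
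of $B$. The ideals $I$ of $B$ with $I+N=B$ form such a family, so their
intersection contains some $b\notin N$. For each $u\in B\sm N$ we get
$b\in buB$. Hence $u$ is a unit.
\end{proof}

Let $(A,\fn)$ be a local domain with $\fn/\fn^2$ finite dimensional. Each
$A/\fn^j$ has finite length, and the associated graded ring is Noetherian. Hence
$\wh A=\varprojlim A/\fn^j$ is a Noetherian local ring, with maximal ideal
$\wh\fn=\fn\wh A$ and $\wh A/\wh\fn^j=A/\fn^j$ (see \cite[10.24 and 10.25]{AM}).
An Artinian $A$-module is $\fn$-torsion, since its cyclic submodules have finite
length. It has finite length if it is killed by a power of $\fn$.

\begin{lemma}\label{compl}
Let $(A,\fn)$ be a local domain with $\fn/\fn^2$ finite dimensional.
\begin{itemize}
\item[(1)] An $\fn$-torsion module whose socle has finite length is Artinian.
\item[(2)] If $A'$ is a valuation domain, each $a\in A\cap\bigcap_j\fn^jA'$ is
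nilpotent in $\wh A$.
\end{itemize}
\end{lemma}

\begin{proof}
(1). The module is an $\wh A$-module with the same submodules. Being essential
over its socle, it embeds in a finite direct sum of copies of the injective hull
of the residue field of $\wh A$, which is Artinian.

(2). For each $j$ we have $a\in bA'$ for some $b\in\fn^j$, so $a$ is integral
over the ideal $\fn^j$. If $\fq\ne\wh\fn$ is a prime of $\wh A$, then $\wh A/\fq$
is dominated by a DVR. There $a$ has value at least $j$, for all $j$. Thus the
image of $a$ lies in $\fq$. It also lies in $\wh\fn$.
\end{proof}

In particular, $R'/R$ is Artinian whenever $R$ satisfies (A1) and (A3), since its
socle is contained in $(R:M)/R$.

\section{Divisorial Nagata rings}

In this section $(R,M)$ is a local domain, $k=R/M$, $X$ is one indeterminate, and
\emph{$T=R(X)$ is assumed to be divisorial}. Then $R$ is divisorial, so $\wh R$
is Noetherian by Lemma \ref{div}(2).

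The next proof uses an idea from module theory: $AB5^*$ for a direct sum
$N\oplus N$ forces $N$ to be linearly compact (see \cite{AHM,Br}). We combine it
with the observation that a Nagata ring is linearly compact only if it is
Artinian.

\begin{lemma}\label{trace}
For each two generated fractional ideal $I$ of $R$, the ideal $I(R:I)$ contains a
power of $M$. Moreover, $R'/R$ is $M$-torsion.
\end{lemma}

\begin{proof}
Let $I=(a,b)$ with $ab\ne0$. Then $J:=I(R:I)=(aR:_Rb)+(bR:_Ra)$. We may assume
$J\ne R$, and we show that $A=R/J$ is Artinian. Every relation between $a$ and
$b$ has its coefficients in $J$. So $I/JI\cong A^2$ and $IT/JIT\cong A(X)^2$, and
Lemma \ref{div}(1) for $T$ applies to the submodules of $A(X)^2$.

Suppose that $\fa_0\supsetneq\fa_1\supsetneq\cdots$ are ideals of $A$. Choose
$a_n\in\fa_n\sm\fa_{n+1}$ and set
\[
f_n=\sum_{i<n}a_iX^{i^2},\qquad
L_n=\{(p,q)\in A(X)^2\,;\ q-f_np\in\fa_nA(X)\}.
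\]
The $L_n$ decrease, and $L_n+(0\oplus A(X))=A(X)^2$. Hence $\bigcap L_n$ contains
an element $(1,g/h)$, where $g,h\in A[X]$ and $h$ has a unit coefficient. Thus
$g-hf_{n+1}\in\fa_{n+1}[X]$ for all $n$. For $n$ large, the terms of degree at
least $n^2$ of this polynomial add up to $-a_nX^{n^2}h$. So
$a_n\in\fa_{n+1}$, a contradiction.

Now let $0\ne x\in R'$, $I=(1,x)$ and $\fa=(R:I)$. An integral equation for $x$
gives $I^n=I^{n-1}$ for some $n$. Then $(\fa I)^n=\fa(\fa I)^{n-1}\sub\fa$. So
$\fa$ contains a power of $M$, and $\fa x\sub R$.
\end{proof}

\begin{lemma}\label{dim}
$\dim\wh R\le1$.
\end{lemma}

\begin{proof}
Otherwise, by prime avoidance, there are $a,b\in M$ whose images are part of a
system of parameters of $\wh R$. The same is true of $a^2,b$. Set
\[
x=b/a,\qquad y=a^2/b,\qquad \alpha=x+y.
\]
Parameters are analytically independent \cite[Theorem 14.5]{Mat}. So a polynomial
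over $R$ which vanishes at $x$ or at $y$ has all its coefficients in $M$.
Therefore $O_1=R[x]_{MR[x]}$ and $O_2=R[y]_{MR[y]}$ are local rings dominating
$R$, and the residues of $x$ in $O_1$ and of $y$ in $O_2$ are transcendental over
$k$. Since $xy=a\in M$, the element $y$ is a nonunit of $O_1$ and $x$ is a
nonunit of $O_2$. So $\alpha$ has transcendental residue in both rings.

It follows that $X\mapsto\alpha$ defines a homomorphism $T\to K$ whose image $D$
is dominated by $O_1$ and by $O_2$. Its kernel is a nonzero prime, since
$\alpha\in K$. As $x^2-\alpha x+a=0$, the ring $D[x]$ is an integral overring of
$D$. The maximal ideals of $O_1$ and $O_2$ contract to maximal ideals of $D[x]$,
and only the second contains $x$. This contradicts Lemma \ref{div}(3) for $T$.
\end{proof}

\begin{proposition}\label{nec}
$R'$ is a Pr\"ufer domain.
\end{proposition}

\begin{proof}
We show that each $x\in K$ is a root of a polynomial in $R[X]\sm M[X]$. The
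$u,u^{-1}$ lemma \cite[Theorem 67]{K2} then implies that the localizations of
$R'$ at its maximal ideals are valuation domains.

Suppose that $x$ is not such a root, and let $f=X-x$. Then $T$ is contained in
the DVR $U=K[X]_{(f)}$, and $Q=fU\cap T$ is a nonzero prime of $T$. It is not
maximal, because $Q\cap R=0$. Set $I=(1,x)$, $\fa=(R:I)\sub R$ and
$Q_0=f\fa T\sub Q$.

The Noetherian local ring $\wh R(X)$ has dimension at most one by Lemma
\ref{dim}, and its minimal primes are extended from $\wh R$. If an extended prime
$\fq\wh R(X)$ contains the image of $Q_0$, then $\fq$ contains the image of
$\fa+x\fa=\fa I$, so $\fq$ is maximal by Lemma \ref{trace}. Hence $Q_0\wh R(X)$
contains $M^n\wh R(X)$ for some $n$. Since
$\wh R(X)/M^j\wh R(X)=T/M^jT$, we obtain
\begin{equation}\label{unif}
M^nT\sub Q_0+M^jT\quad\text{for all }j.
\end{equation}

Let $q\in Q\cap R[X]$ and write $q=fg$ with $g\in K[X]$. By Kronecker's theorem,
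the products of a coefficient of $f$ and a coefficient of $g$ lie in $R'$. By
Lemma \ref{trace}, some $M^j$ multiplies all of them into $R$. Thus
$M^jg\sub\fa[X]$ and $M^jq\sub Q_0$. Now \eqref{unif} gives $M^nq\sub Q_0$, with
$n$ independent of $q$. Therefore $M^nQ\sub Q_0\sub fT$.

Take $0\ne m\in M^n$ and let $u=m/f$. Then $uQ\sub T$. Conversely, if $z\in T$
and $uz\in T$, then $z\in fU\cap T=Q$. So $(T+Tu)/T\cong T/Q$. This nonzero
module has no simple submodule, contrary to Lemma \ref{div}(2) for $T$.
\end{proof}

\section{Admissible domains}

To prove that admissible domains are divisorial, we first treat one maximal ideal
of the integral closure at a time.

\begin{lemma}\label{branch}
Let $(A,\fn)$ be a local domain, not a field, with $\fn/\fn^2$ finite
dimensional. Assume that $V=A'$ is a valuation domain, with maximal ideal $\fm$,
and that $V/A$ is Artinian.
\begin{itemize}
\item[(1)] If $\fm$ is not principal, then $V/A$ has finite length.
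\item[(2)] If $\fm$ is principal, let $\fp=\bigcap_j\fm^j$, $W=V_\fp$ and
$s\in\fn\sm\fp$. Then $W=A[1/s]$, the module $I/sI$ has finite length for each
fractional ideal $I$ of $A$, and $A$ contains a power of $\fp$.
\end{itemize}
\end{lemma}

\begin{proof}
The module $V/(A+\fn V)$ is Artinian and killed by $\fn$. Hence $V/\fn V$ and
$V/\fm$ have finite length over $A$.

(1). Here $\fm=\fm^2$, so $\fn^jV=\fm$ for all $j\geq1$. By Lemma \ref{compl}(2),
$\wh\fn$ is nilpotent; that is, the powers of $\fn$ stabilize. So a single power
of $\fn$ kills the Artinian module $V/A$.

(2). We have $W=V[1/s]=A[1/s]$, because $V/A$ is $\fn$-torsion. The exact
sequence $(0:_{V/A}s)\to A/sA\to V/sV$ shows that $A/sA$ is Artinian, say of
length $d$. If $I$ is finitely generated, then $IW=yW$ for some $y\in I$. So
$yA\sub I\sub s^{-n}yA$ for some $n$, and $I/yA$ has finite length. Computing
$\ell(I/syA)$ through $yA$ and through $sI$ gives $\ell(I/sI)=d$. For arbitrary
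$I$, each finitely generated submodule of $I/sI$ thus has length at most $d$, and
so has $I/sI$.

Finally, let $P=\fp\cap A$, so that $\fp=PW$. By Lemma \ref{compl}(2), for some
$r$ we have $P^r\sub\bigcap_j\fn^j\sub\bigcap_js^jA$. Hence
$\fp^r=P^rA[1/s]\sub A$.
\end{proof}

In case (2), $\fp$ is the maximal ideal of $W$ and $V/\fp$ is a DVR. The domain
$D=A/(\fp\cap A)$ has quotient field $W/\fp=D[1/s]$. So each nonzero ideal of $D$
contains a power of $s$ and has finite colength. In particular, $D$ is
Noetherian.

\begin{lemma}\label{canon}
In the situation of Lemma {\rm\ref{branch}(2)}, assume that either $\fp=0$ or
$V/\fp$ is a finite $A$-module. Let $C$ be an ideal of $A$ containing a power of
$\fn$, such that $\ell((C:\fn)/C)\le1$. Then $(C:(C:I))=I$ for each fractional
ideal $I$ of $A$.
\end{lemma}

\begin{proof}
Write $I^*=(C:I)$ and $J=I^{**}$. It suffices to find $m$ with $s^mJ\sub I$.
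Indeed, then $(s^mJ)^{**}=s^mJ$ and $I/s^mJ\sub J/s^mJ$ has finite length, so
Lemma \ref{length}(2) applies. If $\fp=0$, each nonzero element of $A$ divides a
power of $s$, and such an $m$ exists.

Let $\fp\ne0$. The largest $W$-submodule $\ff$ of $A$ is a proper ideal of $W$
containing a power of $\fp$. Thus $\ff=\fp^e$, where we take $e\ge1$ minimal. If
$e\ge2$, then $\fp=pW$ for some $p\in A$. (If $e=1$, only $p^0=1$ occurs below.)
We put $\fp^0=W$. As $C$ contains a power of $s$, which is a unit of $W$, $\ff$
is also the largest $W$-submodule of $C$.

If $I$ is a $W$-module, then $J=(\ff:(\ff:I))=I$ by \eqref{val}, since
$\ff=p^{e-1}\fp$. This covers the case where $IW$ is not principal, for then
$IW=\fp IW$, whence $IW=\ff I\sub I$. So, after dividing by an element of $I$, we
may assume that $A\sub I\subsetneq W$.

For an $A$-module $L$ with $A\sub L\subsetneq W$, let $j(L)$ be the least $j$
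such that $\fp^j\sub L$. Then $1\le j(L)\le e$. We claim that $L/\fp^{j(L)}$ is
finitely generated over $A$.

First, each proper $D$-submodule $N$ of $W/\fp$ is finitely generated. In fact,
the conductor $\mathfrak d$ of $V/\fp$ into $D$ is nonzero, and
$\mathfrak dN\sub N$ is a proper $V/\fp$-submodule of $W/\fp$, hence cyclic. So
$N$ is contained in a finite module over the Noetherian ring $D$. Next, for
$0\le i<j(L)$, the module $(L\cap\fp^i)/(L\cap\fp^{i+1})$ is a $D$-submodule of
$\fp^i/\fp^{i+1}\cong W/\fp$. If it were the whole module, multiplication by
powers of $p$ would give $\fp^h\sub L+\fp^{h+1}$ for $i\le h<j(L)$, and so
$\fp^i\sub L$. This is false. Hence all these modules are finitely generated, and
the claim follows.

Since $\ff I\sub\ff\sub C$, we have $J\sub(C:\ff)=(\ff:\ff)=W$. Let $j=j(I)$ and
$y=p^{e-j}$. Then $y\fp^j=\ff\sub C$. By the claim, $s^nyI\sub C$ for some $n$,
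and hence $s^nyJ\sub C$. But $s^ny\fp^{j-1}=\fp^{e-1}\nsubseteq C$, so
$\fp^{j-1}\nsubseteq J$. Thus $J\ne W$ and $j(J)=j$. By the claim again,
$s^mJ\sub A+\fp^j\sub I$ for some $m$.
\end{proof}

Note that (A3) gives $R_P=R'_P$ for each prime $P\ne M$. Thus a unique prime $P'$
of $R'$ lies over $P$, and $R'/P'$ is an integral overring of $R/P$. If $R'$ is
also Pr\"ufer, then $R'/P'=(R/P)'$.

\begin{proposition}\label{suff}
An admissible local domain $(R,M)$ is divisorial.
\end{proposition}

\begin{proof}
The module $R'/R$ is Artinian, and $R'$ is semilocal by (A2). Choose a finite
$R$-subalgebra $S$ of $R'$ such that distinct maximal ideals of $R'$ have
distinct contractions to $S$. For each maximal ideal $\fn$ of $S$, the integral
closure $V$ of $S_\fn$ is the localization of $R'$ at the maximal ideal over
$\fn$, and $V/S_\fn$ is Artinian. Also $\fn/\fn^2$ is finite dimensional, because
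$S/M^2S$ has finite length. So Lemma \ref{branch} applies to $S_\fn$. By part (1)
of that lemma, we can adjoin finitely many elements of $R'$ to $S$ and assume
that $S_\fn=V$ whenever the maximal ideal of $V$ is not principal.

By (A2) and going up, $S$ is $h$-local. So $S_\fn S_\fq=K$ for distinct maximal
ideals $\fn,\fq$. If $H,J$ are fractional ideals of $S$, localizing the finite
intersection $(H:J)=\bigcap_\fq(H_\fq:J_\fq)$ therefore gives
\begin{equation}\label{loc}
(H:J)_\fn=(H_\fn:J_\fn).
\end{equation}

Let $C=(R:S)$. It contains a power of $M$, so $S/C$ has finite length. For each
fractional ideal $J$ of $S$ we have $(R:J)=(C:J)$. By (A1) and Lemma
\ref{length}(1), the $S/\fn$-vector space $(C:\fn)/C=(R:\fn)/(R:S)$ has
$R$-length at most $\ell_R(S/\fn)$. Hence its dimension is at most one.

We claim that $(C_\fn:(C_\fn:J_\fn))=J_\fn$ for all $\fn$ and $J$. Suppose first
that the maximal ideal $\fm$ of $V$ is not principal, so that $S_\fn=V$ and
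$\fm\sub C_\fn$. If $C=R$, then $R=V$ and $(R:M)=R$, contrary to (A1). So
$C\sub M$ and $C_\fn=\fm$, and \eqref{val} applies. Suppose now that $\fm$ is
principal, and let $\fp=\bigcap\fm^j$. If $\fp\ne0$, then by (A2) the DVR $V/\fp$
equals $R'/(\fp\cap R')=(R/(\fp\cap R))'$, which is a finite $R$-module by (A4).
Thus Lemma \ref{canon} applies to $S_\fn$ and $C_\fn$, and the claim is proved.
By \eqref{loc}, each fractional ideal of $S$ is divisorial over $R$.

Let now $I$ be a fractional ideal of $R$. Then $CI\sub I\sub IS$ and $CI$ is
divisorial. For each $\fn$, the module $IS_\fn/CIS_\fn$ has finite length. In the
first case above it is $IV/\fm IV$, of length at most one. In the second it is a
quotient of some $IS_\fn/s^nIS_\fn$, with $s$ as in Lemma \ref{branch}(2). Since
$S$ is finite over $R$, it follows that $\ell_R(IS/CI)<\infty$. So $I$ is
divisorial by Lemma \ref{length}(2).
\end{proof}

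\begin{theorem}\label{local}
For a local domain $(R,M)$ and a nonempty set $\X$ of indeterminates, the
following statements are equivalent:
\begin{itemize}
\item[(1)] $R(\X)$ is divisorial;
\item[(2)] $R$ is divisorial, $R'$ is Pr\"ufer and $R'/R$ is $M$-torsion;
\item[(3)] $R$ is admissible;
\item[(4)] $R(\X)$ is admissible.
\end{itemize}
When they hold, each prime ideal of $R(\X)$ is extended from $R$.
\end{theorem}

\begin{proof}
$(1)\ra(2)$. If $X\in\X$, then $R(\X)=R(X)(\X\sm\{X\})$. So $R(X)$ and $R$ are
divisorial by \eqref{ext}. Apply Lemma \ref{trace} and Proposition \ref{nec}.

$(2)\ra(3)$. Condition (A3) is assumed, and (A1) holds by Lemma \ref{div}(2).
Thus $R'/R$ is Artinian, so $R'/MR'$ has finite length and $R'$ is semilocal. If
$P'$ is a nonzero nonmaximal prime of $R'$, then $R'/P'$ is local by Lemma
\ref{div}(3). This gives (A2).

For (A4), let $P\ne0$ and let $D=R/P$ be one-dimensional. Then $D'=R'/P'$ is a
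one-dimensional valuation domain and $D'/D$ is Artinian. By Lemma \ref{branch}(1)
we may assume that $D'$ is a DVR, so that $D$ is Noetherian. Let $s$ be a nonzero
nonunit of $D$. The ideals $\fa_n=D\cap s^nD'$ have zero intersection. Since
$P\ne0$, Lemma \ref{div}(1) gives $\bigcap(\fa_n+sD)=sD$. As $D/sD$ has finite
length, $\fa_m\sub sD$ for some $m\ge1$. Given $y\in D'$, let $r\geq 0$ be least
with $s^ry\in D$. If $r\ge m$, then $s^ry\in\fa_m\sub sD$, against the choice of
$r$. So $s^mD'\sub D$, and $D'$ is finite over $D$.

$(3)\ra(4)$. Let $T=R(\X)$. Integral closure commutes with polynomial extension
and localization, so $T'=R'T\cong R'\otimes_RT$. Conditions (A1) and (A3) for $T$
follow from this, from \eqref{ext} and from flatness. If $N_1,\dots,N_r$ are the
maximal ideals of $R'$, those of $T'$ are the $N_iT'$, because $R'/N_i$ is
algebraic over $R/M$. The corresponding localizations are the valuation domains
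$V_i(\X)$, where $V_i=R'_{N_i}$, and all their ideals are extended from $V_i$. So
a nonzero prime of $T'$ contracts to a nonzero prime of $R'$, and (A2) holds for
$T$.

Each prime of $T$ is the contraction of a prime $\fp V_i(\X)$ of some $V_i(\X)$,
and hence equals $(\fp\cap R)T$. This proves the last assertion of the theorem.
It also gives (A4) for $T$, since $T/PT=(R/P)(\X)$ has the same dimension as
$R/P$ and its integral closure is generated by $(R/P)'$.

$(4)\ra(1)$ by Proposition \ref{suff}.
\end{proof}

An integrally closed local domain is admissible exactly when it is a valuation
domain with principal maximal ideal. A Noetherian local domain is admissible
exactly when it is one-dimensional and $(R:M)/R$ is simple, since (A2)--(A4) are
automatic in dimension one. So the two classical criteria are special cases of
admissibility.

\section{$w$-divisorial polynomial rings}

We recall the description of the $t$-maximal ideals of $R[\X]$ (cf.\ \cite{FGH}),
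with its short proof.

\begin{lemma}\label{tmax}
If $M\in\tmax(R)$, then $M[\X]$ is $t$-maximal in $R[\X]$. Any other $t$-maximal
ideal $N$ of $R[\X]$ is contracted from a height one prime of $K[\X]$. In
particular $R[\X]_N$ is a DVR.
\end{lemma}

\begin{proof}
Each $M[\X]$ is a proper $t$-ideal, so $N$ is contained in none of them. Hence
$N$ contains a polynomial $h$ whose content satisfies $c(h)_v=R$. If $NK[\X]$ is
not a height one prime, then $N$ contains finitely many polynomials with greatest
common divisor $1$ in $K[\X]$. Together with $h$ they generate an ideal $J$ with
$(R[\X]:J)\sub K[\X]$. By the Dedekind--Mertens formula $(R[\X]:J)=R[\X]$, which
is impossible. Finally, a $t$-maximal ideal containing $M[\X]$ meets $R\sm\{0\}$.
So it is extended from $R$ and equals $M[\X]$.
\end{proof}

For empty $\X$, the equivalence of (1) and (2) below would be
\cite[Theorem 1.5]{EG}, which we use in the proof.

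\begin{theorem}\label{main}
For a domain $R$ and a nonempty set $\X$ of indeterminates, the following
statements are equivalent:
\begin{itemize}
\item[(1)] $R[\X]$ is $w$-divisorial;
\item[(2)] $R$ is weakly Matlis and $R_M(\X)$ is divisorial, for each
$M\in\tmax(R)$;
\item[(3)] $R$ is weakly Matlis and $R_M$ is admissible, for each
$M\in\tmax(R)$;
\item[(4)] $R$ is $w$-divisorial and $(R_M)'$ is a Pr\"ufer domain contained in
$\bigcup_n(R_M:M^nR_M)$, for each $M\in\tmax(R)$.
\end{itemize}
\end{theorem}

\begin{proof}
Statements (2), (3) and (4) are equivalent by Theorem \ref{local} and
\cite[Theorem 1.5]{EG}.

$(1)\ra(2)$. By \cite[Theorem 1.5]{EG} and Lemma \ref{tmax}, $R[\X]$ is weakly
Matlis and $R[\X]_{M[\X]}=R_M(\X)$ is divisorial. A nonzero element of $R$ lies
in finitely many $M[\X]$. If $P$ is a nonzero prime of $R$, then $P[\X]$ lies in
at most one $M[\X]$. So $R$ is weakly Matlis.

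$(2)\ra(1)$. By Lemma \ref{tmax}, the localizations of $R[\X]$ at its $t$-maximal
ideals are divisorial. It remains to see that $R[\X]$ is weakly Matlis. A nonzero
polynomial lies in finitely many $M[\X]$ and in finitely many height one primes
of $K[\X]$. Suppose that two distinct $t$-maximal ideals contain a nonzero prime
$Q$. Neither has height one, so they are of the form $M_1[\X]$ and $M_2[\X]$. By
the last assertion of Theorem \ref{local}, $QR_{M_1}(\X)$ is extended from
$R_{M_1}$. Thus $0\ne Q\cap R\sub M_1\cap M_2$, a contradiction.
\end{proof}

By the remarks after Theorem \ref{local}, this contains the integrally closed and
Mori cases \cite[Corollary 3.5 and Proposition 3.6]{GHP}. (For a $w$-divisorial
Mori domain the rings $R_M$ are Noetherian \cite[Corollary 4.3]{EG}.)

\begin{corollary}
If $R[X]$ is $w$-divisorial for one indeterminate $X$, then every polynomial ring
over $R$ is $w$-divisorial, and $R_P$ is a valuation domain for each $t$-prime
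$P$ that is not $t$-maximal.
\end{corollary}

\begin{proof}
Condition (3) of Theorem \ref{main} does not depend on $\X$. If
$P\subsetneq M\in\tmax(R)$, then by (A3) the local ring $R_P$ is an overring of
the Pr\"ufer domain $(R_M)'$.
\end{proof}

The next two examples show that neither requirement on $(R_M)'$ in Theorem
\ref{main}(4) can be dropped.

\begin{example}\label{hahn}
\emph{There is a one-dimensional local divisorial domain $R$, with $R'$ a
valuation domain, such that $R(X)$ is not divisorial and $R[X]$ is not a
$TV$-domain.}

Let $V_0$ be the valuation ring of Hahn series $\sum_{\gamma\ge0}a_\gamma
z^\gamma$ with real exponents and real coefficients. Let $\fm$ be its maximal
ideal and $K_0$ its quotient field. Set $K=K_0(i)$, where $i^2=-1$, and
\[
R=V_0+iz\fm .
\]
Thus $R$ consists of the complex Hahn series $\sum_{\gamma\ge0}a_\gamma z^\gamma$
such that $a_\gamma$ is real for $\gamma\le1$. Its integral closure is the
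one-dimensional valuation domain $V_0+iV_0$, and its maximal ideal $M=\fm R$ is
idempotent. Since $iz^{1/2}\notin R$, condition (A3) fails. Hence $R(X)$ is not
divisorial and $R[X]$ is not $w$-divisorial.

To see that $R$ is divisorial, consider the nondegenerate $K_0$-bilinear form
$\operatorname{Im}(xy)$ on $K$. For a $V_0$-submodule $I$ of $K$, set
$I^\perp=\{x\in K\,;\,\operatorname{Im}(xI)\sub z\fm\}$. For $x_0,x_1\in K_0$, we
have $x_0+ix_1\in R^\perp$ if and only if $x_1\in z\fm$ and $x_0z\fm\sub z\fm$.
So $R^\perp=R$, and therefore $(R:I)=I^\perp$ for each fractional ideal $I$ of
$R$. The valuation ring $V_0$ is maximal, so its torsion-free modules of finite
rank are direct sums of modules of rank one \cite[Theorem 12]{K1}. Thus
$I=I_1e_1\oplus I_2e_2$, with $I_1,I_2$ fractional ideals of $V_0$. In the dual
basis, $I^\perp=(z\fm:I_1)e_1^*\oplus(z\fm:I_2)e_2^*$. By \eqref{val},
$I_v=I^{\perp\perp}=I$.

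The same computation applies to $T=R(X)=V_0(X)\oplus iz\fm V_0(X)$. It shows that
an ideal of $T$ is divisorial if it is a direct sum of two $V_0(X)$-modules of
rank one. A nonprincipal finitely generated ideal of $T$ has the form
$F+\fm(izF)$, with $F$ free of rank two over the valuation domain $V_0(X)$. By
the elementary divisor theorem, $F$ has a basis $e_1,e_2$ such that $izF$ has a
basis $d_1e_1,d_2e_2$, with $d_1,d_2\in K_0(X)$. So the ideal is such a direct
sum. Hence all nonzero ideals of $T$ are $t$-ideals. A $t$-ideal of a
localization contracts to a $t$-ideal, so Lemma \ref{tmax} gives $w=t$ on $R[X]$.
Since $w\ne v$, we conclude that $t\ne v$ on $R[X]$, although $R$ is a
$TV$-domain.
\end{example}

\begin{example}
The local divisorial domain $(R,M)$ constructed by Tran \cite{T} has
$R'=k[[x,y]]$, and it is the kernel of a derivation from $R'$ to the injective
hull of the $R'$-module $k$. Hence $R'/R$ is $M$-torsion. Since $R'$ is not
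Pr\"ufer, Theorem \ref{main} shows that $R[X]$ is not $w$-divisorial.
\end{example}

We end with admissible domains that are neither Noetherian nor integrally closed,
and whose integral closure is not a finite module.

\begin{example}
Let $D$ be a DVR with uniformizer $\pi$ and quotient field $F$. For $e\ge2$, set
\[
R=D+DY+\dots+DY^{e-1}+Y^eF[[Y]].
\]
Then $R$ is local, with $M=(\pi,Y)$ and $(R:M)=R+R\pi^{-1}Y^{e-1}$. Its integral
closure is the valuation domain $D+YF[[Y]]$, and $R'/R\cong(F/D)^{e-1}$ is
$M$-torsion of infinite length. The only nonzero nonmaximal prime $P$ satisfies
$R/P=D$. Thus $R$ is admissible, and every polynomial ring over $R$ is
$w$-divisorial.
\end{example}

\end{document}
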